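\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[A short universal definition of rings of $S$-integers]
{A short proof that rings of $S$-integers are universally definable
with few quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daans proved that every ring of $S$-integers of a global field has a
universal definition with $10$ quantifiers, and Sun lowered $10$ to $7$.
We give a short proof of both results. It is the same in all
characteristics, it exhibits the defining polynomial, and it uses only
textbook facts about global fields and quaternion algebras. One further
page lowers the number of quantifiers to~$5$.
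\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field, of any characteristic. For a finite, possibly
empty, set $S$ of places, let $\cO_S$ be the ring of elements of $K$ that
are integral at every finite (that is, non-archimedean) place outside $S$.
We say that $R\subseteq K$ \emph{is $\forall_m$} if there is a polynomial
$F\in K[X,Y_1,\dots,Y_m]$ with
\[
 R=\{x\in K : F(x,y)\neq0\text{ for all }y\in K^m\}.
\]

\subsection*{Known results}
Building on work of Robinson \cite{Rob} and Poonen \cite{Poo}, Koenigsmann
\cite{Koe} proved that $\mathbb Z\subseteq\mathbb Q$ is $\forall_m$ for
some $m$. Park \cite{Par}, Eisentr\"ager and Morrison \cite{EM}, and Daans
\cite{Da21} extended this to all rings $\cO_S$. Hu
\cite[Corollary~8.3]{Hu} has recently given another proof of this
qualitative statement. As for the value of $m$, Daans \cite{Da21} obtained
$37$, and Zhang and Sun \cite{ZS} obtained $32$ for $\mathbb Z$. For all
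$K$ and $S$, Daans \cite[Theorem~5.6]{Da24} then obtained $m=10$, and Sun
\cite{Sun} obtained $m=7$, the best previous bound known to us.

\subsection*{What is new}
Our main purpose is a short proof of the theorems of Daans and Sun.

\begin{mainthm}\label{A}
For every global field $K$ and every finite set $S$ of places, $\cO_S$ is
$\forall_7$. In particular, it is $\forall_{10}$.
\end{mainthm}

The whole proof is in Sections~\ref{sec:poles} and~\ref{sec:seven}.
Section~\ref{sec:five}, which is not needed for Theorem~\ref{A}, refines
the last step and gives a new bound.

\begin{mainthm}\label{B}
For every global field $K$ and every finite set $S$ of places, $\cO_S$ is
$\forall_5$.
\end{mainthm}

The proof in \cite{Da24} rests on two substantial earlier results. The
first is the description of semilocal rings by sums of traces of norm-one
quaternions \cite{Poo,Koe,Dit}. The second is the model-theoretic theorem
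of Daans, Dittmann and Fehm \cite[Theorem~1.4]{DDF}, which saves a
quantifier in a conjunction. That proof also needs several lemmas from
\cite{Da21}, a device for merging integrality conditions, and a separate
construction in characteristic~$2$. Sun keeps the theorem of \cite{DDF} and
Daans's auxiliary constructions. He refines the trace-sum step by a
compactness argument and a local analysis that depends on the
characteristic.

We use none of these ingredients. Instead we observe that
\[
 \eps(a,b)=\frac{b(1+4a)}{a^3(a+b)^3}
\]
vanishes at \emph{every} finite place where the quaternion algebra $[a,b)$
ramifies, whereas the norm of a trace-one quaternion never vanishes at such
a place. So if a trace-one quaternion has norm $-\eps(a,b)x^2$, then $x$ has
a pole at all these places. This is one equation in three unknowns. We then
substitute rational functions for $a$ and $b$ that force ramification
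outside $S$. No conjunction occurs, and we never need to define a valuation
ring or a semilocal ring.

\subsection*{Borrowed ideas}
The strategy of forcing a ramified place outside $S$ by reciprocity, using
the presentation $[a,b)$, is due to Daans \cite{Da21,Da24}.
Lemma~\ref{trace} is a form of Robinson's three-variable test, which is
applied to a fixed algebra in \cite[Lemma~4.1]{Da24}. The function $\eps$
replaces the two functions of \cite[Lemmas~5.3 and~5.4]{Da24}.
Lemma~\ref{dense} is a version of an argument in \cite[Lemma~6.6]{Da21} and
in \cite{Sun}. All of our lemmas are proved in full below.

\section{Notation and classical facts}

Finite places are identified with their normalised valuations. For
$a\in K$ put
\[
 p_a(X)=X^2-X-a,\qquad N_a(X,Y)=X^2+XY-aY^2 .
\]
Call $a$ \emph{inert} at a finite place $v$ if $v(a)\ge0$ and $p_a$ is
irreducible modulo $v$. In that case $v(a)=v(1+4a)=0$. Inert elements
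exist, because $r\mapsto r^2-r$ is not injective, hence not surjective, on
the finite residue field.

For $a,b\in K$ with $b(1+4a)\ne0$, let $[a,b)$ be the quaternion algebra
over $K$ with generators $i,j$ and relations
\[
 i^2-i=a,\qquad j^2=b,\qquad ji=(1-i)j .
\]
Every quaternion algebra has this form. The element
$x_0+x_1i+(x_2+x_3i)j$ has reduced trace $2x_0+x_1$ and reduced norm
$N_a(x_0,x_1)-bN_a(x_2,x_3)$. Let $\Delta(a,b)$ be the set of places $v$,
finite or infinite, at which $[a,b)$ ramifies, that is, becomes a division
algebra over the completion $K_v$. This notation always presupposes
$b(1+4a)\neq0$.

We use Hensel's lemma, weak approximation, and the following classical
facts, which hold in every characteristic. See \cite[Chapters~5, 6
and~13]{Voi} for (F1), and \cite[Main Theorem~14.6.1 and
Proposition~14.6.7]{Voi} for (F2) and (F3).

\begin{itemize}
\item[(F1)] Let $1+4a\ne0$. The nonzero values of $N_a$ on $K_v^2$ form a
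group $G_v(a)$, and $v\notin\Delta(a,b)$ if and only if $b\in G_v(a)$. If
$p_a$ has a root in $K_v$, then $G_v(a)=K_v^\times$. If $a$ is inert at
$v$, then $G_v(a)$ consists of the elements of even valuation.
\item[(F2)] The ramification sets of quaternion algebras over $K$ are
exactly the finite sets of non-complex places that have even cardinality.
\item[(F3)] Let $Q$ be a quaternion algebra over $K$ that ramifies
somewhere, and let $c\in K$. If $p_c$ is irreducible over $K_v$ at every
ramified place $v$, then $p_c$ has a root in $Q$, and hence (by the
Skolem--Noether theorem) $Q\cong[c,b)$ for some $b\in K^\times$.
\end{itemize}

\section{One equation that detects poles}\label{sec:poles}

The elements of reduced trace $1$ in $[a,b)$ are the
$z_1+(1-2z_1)i+(z_2+z_3i)j$ with $z\in K^3$. The reduced norm of this
element is $-P_{a,b}(z)$, where
\[
 P_{a,b}(z)=a+(1+4a)(z_1^2-z_1)+bN_a(z_2,z_3).
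\]
Thus $c\in P_{a,b}(K^3)$ if and only if $p_c$ is the reduced characteristic
polynomial of an element of $[a,b)$.

\begin{lemma}\label{trace}
Suppose that $\Delta(a,b)\neq\emptyset$, and let $c\in K$.
\begin{itemize}
\item[(i)] If $c\in P_{a,b}(K^3)$, then $v(c)\le0$ at every finite
$v\in\Delta(a,b)$, and $c\le-1/4$ at every real $v\in\Delta(a,b)$.
\item[(ii)] If $v(c)$ is odd and negative at every finite
$v\in\Delta(a,b)$, and $c<-1/4$ at every real $v\in\Delta(a,b)$, then
$c\in P_{a,b}(K^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\alpha$ have reduced characteristic polynomial $p_c$. If the
assertion fails at $v$, then $p_c$ has two distinct roots $r,r'\in K_v$ (by
Hensel's lemma if $v$ is finite). Both $\alpha-r$ and $\alpha-r'$ have
reduced norm $0$ in the division algebra $[a,b)\otimes K_v$. So
$r=\alpha=r'$, a contradiction.

(ii) At a finite place, $v(r^2-r)$ is never odd and negative. At a real
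place, $r^2-r\ge-1/4$. So $p_c$ is irreducible over $K_v$ for all
$v\in\Delta(a,b)$. By (F3) it has a root in $[a,b)$. Being irreducible, it
is the reduced characteristic polynomial of that root.
\end{proof}

\begin{lemma}\label{eps}
Let $v\in\Delta(a,b)$ be finite. Then $a(a+b)\ne0$ and $v(\eps(a,b))>0$. If
$a$ is inert at $v$ and $v(b)=1$, then $v(\eps(a,b))=1$.
\end{lemma}

\begin{proof}
We have $a=P_{a,b}(0,0,0)$ and $a+b=P_{a,b}(0,1,0)$. So $v(a)\le0$ and
$v(a+b)\le0$ by Lemma~\ref{trace}(i). Put $m=v(a)+v(a+b)\le0$. Each of $1$,
$a$ and $a+b$ has valuation at least $m$, hence so do $b$ and $1+4a$.
Therefore
\[
 v(\eps(a,b))=v(b)+v(1+4a)-3m\ \ge\ -m\ \ge\ 0 .
\]
Suppose that $v(\eps(a,b))=0$. Then $m=0$, and $a$, $b$ and $1+4a$ are
units at $v$. So $p_a$ is separable modulo $v$, and either $p_a$ has a root
in $K_v$ or $a$ is inert at $v$. In both cases (F1) gives
$v\notin\Delta(a,b)$, a contradiction. In the last assertion $a$, $a+b$ and
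$1+4a$ are units, so $v(\eps(a,b))=v(b)=1$.
\end{proof}

We now make a harmless reduction. Complex places in $S$ can be ignored.
Adjoin to $S$ all real places and one or two new finite places, so as to
obtain a set $T$ of even cardinality. Do this a second time with different
new finite places, obtaining $T'$. Then $\cO_S=\cO_T\cap\cO_{T'}$, and an
intersection of two $\forall_m$ sets is $\forall_m$: multiply the two
polynomials. So it suffices to treat $\cO_T$, where from now on
\begin{quote}
$T$ is a finite set of non-complex places, of even cardinality, containing
all real places and a distinguished finite place $v_0$.
\end{quote}
Fix $\theta\in K$ with a pole at $v_0$ and at no other finite place. It
exists by the finiteness of the class number, or by Riemann--Roch if $K$ is
a function field.

Call $(a,b)$ \emph{admissible} if $\Delta(a,b)\cap T=\{v_0\}$. For a finite
place $w\notin T$, call $(a,b)$ a \emph{$w$-pair} if
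$\Delta(a,b)=\{v_0,w\}$ and, at both of these places, $a$ is inert and $b$
has valuation~$1$. An \emph{$n$-parameter family} is a finite union of
images of maps $K^n\to K^2$ whose coordinates are quotients of polynomials
over $K$, with denominators that have no zero in $K^n$.

\begin{proposition}\label{criterion}
Let $\Phi$ be an $n$-parameter family of admissible pairs that contains a
$w$-pair for every finite $w\notin T$. Then $\cO_T$ is $\forall_{n+3}$.
\end{proposition}

\begin{proof}
We claim that $x\in K$ lies outside $\cO_T$ if and only if there are
$(a,b)\in\Phi$ and $z\in K^3$ with
\begin{equation}\label{main}
 \bigl(P_{a,b}(z)-\eps(a,b)\,x^2\bigr)
 \bigl(P_{a,b}(z)-\eps(a,b)\,(x+\theta)^2\bigr)=0 .
\end{equation}
Note that $x$ and $x+\theta$ have the same poles outside $T$.

Suppose that $P_{a,b}(z)=\eps(a,b)\xi^2$ with $(a,b)\in\Phi$ and
$\xi\in\{x,x+\theta\}$. Since $\Delta(a,b)$ has even cardinality by (F2),
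it contains a place $w\notin T$, which must be finite. Lemma~\ref{trace}(i)
gives $w(\eps(a,b)\xi^2)\le0$, and Lemma~\ref{eps} gives $w(\eps(a,b))>0$.
Hence $w(\xi)<0$, and $x\notin\cO_T$.

Conversely, let $w(x)<0$ for a finite $w\notin T$, and take a $w$-pair
$(a,b)\in\Phi$. As $v_0(\theta)<0$, some $\xi\in\{x,x+\theta\}$ has a pole
at $v_0$. It also has one at $w$. At both places $v\in\Delta(a,b)$,
Lemma~\ref{eps} shows that $v(\eps(a,b)\xi^2)=1+2v(\xi)$, which is odd and
negative. By Lemma~\ref{trace}(ii), equation \eqref{main} has a solution
$z$. This proves the claim.

Now substitute each of the maps defining $\Phi$ into \eqref{main} and clear
denominators. These vanish nowhere on $K^n$, because $a(a+b)\ne0$ on $\Phi$
by Lemma~\ref{eps}. The product of the resulting polynomials in $x$, the
$n$ parameters and $z_1,z_2,z_3$ is the required $F$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:seven}

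It remains to find a suitable $4$-parameter family. Give $K$ the topology
induced by its diagonal embedding in $\prod_{v\in T}K_v$. The field
operations are continuous for this topology. Let $A$ be the set of $a\in K$
such that
\[
 a\text{ is inert at }v_0,\qquad
 v(a)>0\text{ at all other finite }v\in T,\qquad
 1+4a>0\text{ at all real places},
\]
and let $B=\{b\in K: v_0(b)=1\}$. These sets are open, and they are
nonempty by weak approximation. If $a\in A$, then $p_a$ has a root in $K_v$
for every $v\in T\setminus\{v_0\}$. So (F1) gives
\begin{equation}\label{adm}
 a\in A\text{ and }v_0(b)\text{ odd}\quad\Longrightarrow\quad
 (a,b)\text{ is admissible}.
\end{equation}

\begin{lemma}\label{dense}
For each finite $w\notin T$, every nonempty open set
$U\subseteq A\times B$ contains a $w$-pair.
\end{lemma}

\begin{proof}
By weak approximation, choose $(a,b_1)\in U$ with $a$ inert at $w$ and
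$w(b_1)=1$. By (F2) and (F3), there is $b_2$ with
$\Delta(a,b_2)=\{v_0,w\}$. By (F1), $b_2$ has odd valuation at $v_0$ and at
$w$, and $b_1/b_2\in G_v(a)$ for all $v\in T\cup\{w\}$. So weak
approximation gives $y_1,y_2\in K$ for which $b=b_2N_a(y_1,y_2)$ is as close
as we like to $b_1$ at these places. In particular we can arrange that
$(a,b)\in U$ and $w(b)=1$. Finally,
$\Delta(a,b)=\Delta(a,b_2)=\{v_0,w\}$ by (F1).
\end{proof}

By (F2), fix $e,f\in K$ with $\Delta(e,f)=T$. For $t\in K$ and $y\in K^3$
put
\[
 \varphi(t,y)=\frac{1}{p_e(t)\,P_{e,f}(y)}\,(1,t)\ \in K^2 .
\]

\begin{lemma}\label{bounded}
The denominator of $\varphi$ has no zero in $K^4$. The image $\varphi(K^4)$
is bounded at every $v\in T$ and has nonempty interior in $K^2$.
\end{lemma}

\begin{proof}
Let $v\in T$. By (F1), $p_e$ has no root in $K_v$. So $1/p_e(t)$ and
$t/p_e(t)$ are continuous on the locally compact field $K_v$. They tend to
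$0$ at infinity, so they are bounded. By Lemma~\ref{trace}(i),
$P_{e,f}(K^3)$ is bounded away from $0$ at $v$. This proves the first two
assertions.

Let $C$ be the set of $c\in K$ with $v(c)=-1$ at all finite $v\in T$ and
$c<-1/4$ at all real places. It is open and nonempty, and
$C\subseteq P_{e,f}(K^3)$ by Lemma~\ref{trace}(ii). The set
\[
 \Bigl\{(\xi,\eta)\in K^\times\times K:\
 \frac1{\xi\,p_e(\eta/\xi)}\in C\Bigr\}
\]
is open, and it contains $(-1/(ec),0)$ for $c\in C$. Each of its points
equals $\varphi(t,y)$, where $t=\eta/\xi$ and $y$ is chosen with
$P_{e,f}(y)=1/(\xi p_e(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $(a_0,b_0)\in A\times B$. By Lemma~\ref{bounded}, if
$\lambda\in K^\times$ is small enough at all places of $T$, then
\[
 \Phi=(a_0,b_0)+\lambda\,\varphi(K^4)
\]
is a $4$-parameter family that lies in $A\times B$ and has nonempty
interior. Its members are admissible by \eqref{adm}. It contains a $w$-pair
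for every finite $w\notin T$ by Lemma~\ref{dense}. By
Proposition~\ref{criterion}, $\cO_T$ is $\forall_7$.
\end{proof}

\section{Five quantifiers}\label{sec:five}

For Theorem~\ref{B} we construct a $2$-parameter family. We use two more
classical facts; the theorems of Hasse--Minkowski and Weil also appear, for
a different purpose, in \cite{Sun}.

\begin{itemize}
\item[(F4)] If a smooth projective quadric surface $V$ over $K$ has a point
over every $K_v$, then $V(K)$ is nonempty and dense in
$\prod_{v\in\Sigma}V(K_v)$ for every finite set $\Sigma$ of places.
(Existence is the Hasse--Minkowski theorem; see \cite[66:1]{OM}, and
\cite{Pol} for characteristic~$2$. Density follows from weak approximation
by stereographic projection.)
\item[(F5)] An absolutely irreducible plane quartic over $\mathbb F_q$,
possibly singular, has at most $q+1+6\sqrt q$ rational points (Weil's
bound; see \cite{AP}).
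\end{itemize}

\subsection*{Step 1: a function that is small at $T$ but takes inert values
elsewhere}
We saw that $1/p_e(t)$ is bounded at each $v\in T$. So we can choose
$\delta\in K^\times$ such that, for all $t\in K$, the element
\[
 \tau(t)=\delta/p_e(t)
\]
satisfies $v(\tau(t))>0$ at all finite $v\in T$ and $1+4\tau(t)>0$ at all
real places. Let $W$ be the set of finite $w\notin T$ at which $\tau(t)$ is
inert for some $t\in K$. We claim that $W$ contains all but finitely many
places.

Let $w\notin T$ be finite with $w(e)\ge0$ and $w(\delta)=w(1+4e)=0$, and
work over its residue field $\mathbb F_q$. The reduction of $\tau$ has a
simple pole over $\overline{\mathbb F}_q$, so it is not of the form $r^2-r$
with $r\in\overline{\mathbb F}_q(t)$. By Gauss's lemma, the quartic
\[
 (Y^2-Y)\,p_e(t)=\delta
\]
is absolutely irreducible over $\mathbb F_q$. At least $q-4$ elements
$t\in\mathbb F_q$ satisfy $p_e(t)\notin\{0,-4\delta\}$, and for these the
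polynomial $p_{\tau(t)}$ is defined and separable. If $w\notin W$, each of
them gives two points of the quartic. Then $2(q-4)\le q+1+6\sqrt q$ by
(F5). This bounds $q$, which leaves only finitely many $w$.

\subsection*{Step 2: the family}
Fix $v_1\in W$ and, by Lemma~\ref{dense}, a $v_1$-pair
$(u,\pi)\in A\times B$. Put
\[
 u_t=u+(1+4u)\tau(t),\qquad\text{so that}\qquad
 1+4u_t=(1+4u)(1+4\tau(t)).
\]
By the choice of $\delta$, we have $u_t\in A$ for all $t\in K$. Let $\Phi_0$
be the $2$-parameter family of all pairs
\[
 \bigl(u,\ \pi\,p_{u_t}(s)\bigr)\quad\text{and}\quad
 \bigl(u_t,\ \pi\,p_u(s)\bigr),\qquad s,t\in K .
\]
For $a'\in A$, the element $p_{a'}(s)=N_{a'}(s,-1)$ is nonzero and has even
valuation at $v_0$. So all pairs in $\Phi_0$ are admissible by \eqref{adm}.

\subsection*{Step 3: $\Phi_0$ contains a $w$-pair for almost all $w$}
Let $w\in W$ satisfy $w(u)\ge0$ and $w(1+4u)=w(\pi)=0$. In particular
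$w\ne v_1$. By weak approximation, choose $t\in K$ with $\tau(t)$ inert at
both $v_1$ and $w$.

Over a finite field, $p_c$ is irreducible exactly when $1+4c$ is a
nonsquare (in odd characteristic) or $c$ has absolute trace $1$ (in
characteristic $2$). By the two formulas for $u_t$, at each of $v_1$ and
$w$ one of $p_u$, $p_{u_t}$ has irreducible reduction, and the other has
two distinct roots in the residue field. These roots lift by Hensel's
lemma. Write $\{u,u_t\}=\{a,a'\}$ with $a$ inert at $w$.

By (F2) and (F3), choose $\beta$ with $\Delta(a,\beta)=\{v_0,w\}$. It has
odd valuation at $v_0$ and at $w$. Consider the quadric
\[
 V:\quad \pi N_{a'}(s_1,s_2)=\beta N_a(y_1,y_2)
 \qquad\text{in }\mathbb P^3 .
\]
It is smooth because $(1+4a)(1+4a')\ne0$. It has a point over every $K_v$:
\begin{itemize}
\item Let $v\in\{v_0,w\}$. There is $s_v\in K_v$ with
$v(\pi p_{a'}(s_v))=1$: at $v_0$ take $0$, and at $w$ take a root of
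$p_{a'}$ plus a uniformiser. Then $\pi p_{a'}(s_v)/\beta$ has even
valuation, so it lies in $G_v(a)$. This gives a point with
$(s_1,s_2)=(s_v,-1)$.
\item At $v_1$, one of the forms $N_a$, $N_{a'}$ has a nontrivial zero,
which gives a point.
\item At every other place, $\pi\in G_v(u)$ and $\beta\in G_v(a)$ by (F1).
If $u=a$, both sides of the equation represent $\pi$. If $u=a'$, both sides
represent $1$.
\end{itemize}
By (F4), $V$ has a $K$-point $(s:-1:y_1:y_2)$ with $s$ so close to $s_v$ at
$v=v_0$ and $v=w$ that
\[
 b=\pi p_{a'}(s)=\beta N_a(y_1,y_2)
\]
has valuation $1$ at both places. By (F1),
$\Delta(a,b)=\Delta(a,\beta)=\{v_0,w\}$. So $(a,b)$ is a $w$-pair, and it
belongs to $\Phi_0$.

\begin{proof}[Proof of Theorem \ref{B}]
By Steps 1 and 3, $\Phi_0$ contains a $w$-pair for all but finitely many
finite $w\notin T$. For each remaining $w$, adjoin one $w$-pair from
Lemma~\ref{dense}, regarded as the image of a constant map. The result is a
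$2$-parameter family satisfying the hypotheses of
Proposition~\ref{criterion}. Hence $\cO_T$ is $\forall_5$, and by the
reduction in Section~\ref{sec:poles} so is $\cO_S$.
\end{proof}

Daans asked for the least $m$ such that $\mathbb Z\subseteq\mathbb Q$ is
$\forall_m$, and showed that $m\ge2$ \cite[Question~5.7]{Da24}. By
Theorem~\ref{B}, the answer lies between $2$ and $5$.

\end{document}
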